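# The edge of the avalanche gap distribution in the long-range antiferromagnetic random field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gaps $\Delta H$ between successive avalanches in a zero-temperature random field Ising ring of $N$ spins with antiferromagnetic couplings $\propto r^{-1-\alpha}$. Simulations have found $P(\Delta H)\sim(\Delta H-\Delta H_{\rm off})^\theta$ above a size-dependent offset, with $\theta\approx0.95(5)$. We derive $\theta=1$ and the scaling function $F=1-(\Delta H_{\rm off}/\Delta H)^{1/(1+\alpha)}$. For single-spin-flip dynamics we prove that the density of gaps between first flips of single spins lies between two multiples of $F$. This holds at every disorder strength and every $\alpha>0$, over any initial part of the sweep with a bounded mean number of flips per spin. The two bounds merge at strong disorder. For ground state evolution we treat all gaps, with no restriction, and prove $P/N\to\mathcal C F$, with $\mathcal C$ fixed by the susceptibility. The exponent is geometric: the single-spin-flip bounds give $\theta=2$ on an open chain and $\theta=1/2$ for chord distances.

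## I. Introduction

A slowly driven disordered material typically evolves through abrupt rearrangements, or avalanches [1]. The spacing of these events along the drive reflects the stability of the material. In sheared amorphous solids the density of small gaps vanishes as a power with exponent $\theta>0$, while $\theta=0$ for depinning [2–4].

Nampoothiri, Ramola, Sabhapandit and Chakraborty [5] asked whether a random field Ising model (RFIM) can have $\theta>0$. They obtained $\theta=0$ for the ferromagnetic chain. For a long-range antiferromagnet, their simulations gave a power law above an offset $\Delta H_{\rm off}$, with $\theta\approx0.95(5)$ for all parameters studied. They left open why $\theta$ does not depend on the interaction range, and did not determine the scaling function. Later simulations found $\theta\approx0$ in the three-dimensional RFIM and in two spin glass models [6]. Rigorous work on single-spin-flip and ground state avalanches has concerned the ferromagnet [7]. We know of no derivation of the exponent of Ref. [5].

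The closest earlier idea comes from Coulomb glasses. Building on the stability argument of Efros and Shklovskii [8], Koulakov, Pikus and Shklovskii [9] argued that spacings in the charging spectrum of an island cannot be smaller than the weakest interaction across it. We show that, for summable couplings, counting the pairs that interact more weakly than $\Delta H$ gives the whole edge of the distribution. On a ring, with $\xi=\Delta H/\Delta H_{\rm off}$, the fraction of such pairs tends to

$$
F(\xi)=\begin{cases}0,&\xi\le1,\\ 1-\xi^{-1/(1+\alpha)},&\xi>1.\end{cases}\tag{1}
$$

The difficulty is that spins can flip back, and that the gaps of interest are much smaller than the mean spacing. We resolve such gaps by integrating over two random fields with all the others fixed, in the spirit of the Wegner and Minami estimates for random operators [10].

Section II defines the model. Section III treats single-spin-flip dynamics, and its main result is Eq. (8). Section IV treats ground state evolution, and its main result is Eq. (16). Section V compares with the simulations and states what remains unproved. Three auxiliary results are proved in the Appendices.

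## II. The long-range antiferromagnetic RFIM

We place $N$ spins on a ring, with distances $d_{ij}\le D=\lfloor N/2\rfloor$, and take

$$
\mathcal H=J_0\sum_{i<j}\frac{S_iS_j}{d_{ij}^{1+\alpha}}-\sum_i(h_i+H)S_i,\qquad J_0,\alpha>0.\tag{2}
$$

As in Ref. [5], the $h_i$ are independent with density $\phi(h)=e^{-|h|/R}/2R$. We write $\Phi$ for the distribution function, $\bar\Phi=1-\Phi$, and $\langle\cdot\rangle$ for the disorder average.

Put $n_i=(1+S_i)/2$, $K(r)=2J_0r^{-1-\alpha}$, $K_{ij}=K(d_{ij})$ and $W=\sum_{j\ne i}K_{ij}$. The sum $W$ is bounded in $N$. We call $u_i=-h_i$ the threshold of site $i$, and regard an up spin as a particle. After shifting $H$ by $W/2$ and dropping a constant, $\mathcal H/2$ becomes

$$
\mathcal E=\sum_{i<j}K_{ij}n_in_j+\sum_i(u_i-H)n_i.\tag{3}
$$

The local field at site $i$ is $g_i-u_i$, where $g_i=H-\sum_{j\neq i}K_{ij}n_j$ lies in $[H-W,H]$.

From now on we write $t$ for $\Delta H$. The offset is $\Delta H_{\rm off}=K(D)$. The number of ordered pairs of distinct sites with $K_{xy}<t$ is

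$$
Q(t)=N^2F(t/\Delta H_{\rm off})+O(N).\tag{4}
$$

## III. Gaps under single-spin-flip dynamics

The sweep starts at $H=-\infty$. The field is raised until the local field of a down spin reaches zero, and this spin, the *trigger*, flips. Sites are then visited one at a time, and a visited spin flips if it opposes its local field, until the state is stable. All flips at the same $H$ form one avalanche. The visiting order is arbitrary, provided it depends on the disorder only through the flips already made. This includes the sequential relaxation of Ref. [5].

We record gaps up to a final field $H_*\le\infty$. Let $m$ be the mean number of upward flips per spin up to $H_*$, and let

$$
C_*=\int_{-\infty}^{H_*}\phi(H)^2\,dH .
$$

For a complete sweep $C_*=1/4R$. We call the first flip of a spin *fresh*. A gap is *elementary* if each of the two avalanches bounding it consists of one fresh flip. Let $\nu_0(t)\,dt$ be the mean number of elementary gaps with length in $[t,t+dt]$.

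### A. Mapping to a system with two frozen spins

Fix sites $x,y$ and run the dynamics with both spins held down. This *cavity run* does not depend on $u_x,u_y$, and it coincides with the true run until $x$ or $y$ flips. Let $g_x(H),g_y(H)$ refer to the cavity run.

Suppose $x$ opens an elementary gap at $H$ and $y$ closes it at $H'=H+t$. Then

$$
u_x=g_x(H),\qquad u_y=g_y(H)+t-K_{xy}.\tag{5}
$$

Since $y$ was stable before $x$ flipped, $t>K_{xy}$. The map $(H,t)\mapsto(u_x,u_y)$ is piecewise linear with unit Jacobian, and each pair of thresholds produces at most one such gap. Hence

$$
\nu_0(t)=\sum_{(x,y):\,K_{xy}<t}\ \int_{-\infty}^{H_*}dH'\,
\Big\langle\phi\big(g_x(H)\big)\,\phi\big(g_y(H)+t-K_{xy}\big)\,\chi\Big\rangle,\tag{6}
$$

where $\chi=1$ if the thresholds (5) do produce the gap, and $\chi=0$ otherwise.

Let $p(H')$ be the probability that $\chi=0$. In Appendix A we prove that, for every pair in the sum,

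$$
\int_{-\infty}^{H_*}\bar\Phi(H')^2\,p(H')\,dH'\le\Lambda,\qquad \Lambda=m\,(2^{4+\alpha}W+Nt).\tag{7}
$$

The proof assumes neither independence of avalanches nor a bound on their size.

### B. Gap distribution

Both arguments of $\phi$ in Eq. (6) lie in $[H'-W-t,H']$. The product of the two densities therefore differs from $\phi(H')^2$ by at most a factor $e^{\pm2(W+t)/R}$. It remains to bound $\int\phi^2(1-p)$ from below. We do this in two ways, writing $\zeta=8\Lambda/R$.

First, the ratio $\phi/\bar\Phi$ is nondecreasing, and its square at $H_*$ is at most $8C_*/R$. For $H_*\le0$ this follows from $\bar\Phi\ge1/2$ and $C_*=R\phi(H_*)^2/2$. For $H_*\ge0$ it follows from $\phi/\bar\Phi=1/R$ and $C_*\ge1/8R$. Equation (7) then gives $\int\phi^2p\le\zeta C_*$.

Second, let $H_0=\min(H_*,0)$. Equation (7) gives $\int_{-\infty}^{H_0}p\le4\Lambda$. Since $0\le p\le1$ and $\phi^2$ increases below $H_0$,

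$$
\int_{-\infty}^{H_0}\phi^2(1-p)\ge\int_{-\infty}^{H_0-4\Lambda}\phi^2\ge\tfrac12C_*e^{-\zeta}.
$$

We conclude that $\nu_0(t)=0$ for $t\le\Delta H_{\rm off}$. For $t>\Delta H_{\rm off}$ and all $N,R,\alpha,H_*$,

$$
\boxed{\ e^{-2(W+t)/R}\max\!\big(1-\zeta,\tfrac12e^{-\zeta}\big)\le\frac{\nu_0(t)}{C_*\,Q(t)}\le e^{2(W+t)/R}.\ }\tag{8}
$$

The bounds can be sharpened when $H_*\le0$. The product of densities is then $\phi(H')^2e^{-X}$, where $X=(2H'-u_x-u_y)/R\ge0$ is evaluated at the thresholds (5). Up to $H$, the cavity run is the true run conditioned on both thresholds exceeding $H$, an event of probability at least $1/4$. Its mean occupations are thus at most $4m$, so $\langle X\rangle\le(2t+8mW)/R$. Using $\chi e^{-X}\ge\chi-X$,

$$
1-\zeta-\frac{2t+8mW}{R}\le\frac{\nu_0(t)}{C_*\,Q(t)}\le1.\tag{9}
$$

An upper bound of the same shape holds for a larger class of gaps. Let $\nu_1(t)$ count the gaps opened by *any* single flip and closed by an avalanche of *any* size with a fresh trigger $y$.

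Hold only $y$ down, and consider an avalanche of this run that lowers $g_y$ by $\Pi$. For $y$ to close the next gap at length $t$, its threshold must take one particular value $v$, and stability before the avalanche requires $\Pi<t$. If $y$ survives this avalanche with threshold $v$, it also survives with any larger threshold. Moreover $\phi(v)\le\bar\Phi(v)/R$. The contribution of $y$ is therefore at most $1/R$ times the mean number of opening avalanches in the true run with $\Pi<t$. A single flip at $x$ has $\Pi=K_{xy}$, so

$$
\nu_0(t)\le\nu_1(t)\le\frac mR\,Q(t).\tag{10}
$$

We may also admit as openers all avalanches that raise the magnetization and stay within a distance $\ell=o(\sqrt N)$ of their trigger $x$. For $d_{xy}\gg\ell^2$ they have $\Pi\ge K_{xy}[1-O(\ell^2/d_{xy})]$. Equation (10) then holds with $Q(t)+o(N^2)$ in place of $Q(t)$.

### C. Finite size scaling

Fix any $m_0>0$, however large. Stop the sweep at the field where $m$ reaches $m_0$, or run it to the end if this never happens. For $t\le J_0/N$, both sides of Eq. (8) then lie between positive constants independent of $N$. Since

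$$
F(\xi)=\frac{\xi-1}{1+\alpha}+O\big((\xi-1)^2\big),
$$

elementary gaps have **$\theta=1$ for every $R>0$ and $\alpha>0$**. Here, as in the scaling ansatz of Ref. [5], $N\to\infty$ is taken at fixed $\xi$ before $\xi\to1^+$.

At strong disorder Eq. (8) also fixes the shape and amplitude:

$$
\nu_0(t)=C_*Q(t)\,[1+O(1/R)],
$$

uniformly in $N$ and in $t\le J_0/N$. By Eq. (9), the same formula holds at any fixed $R$ in the early part of the sweep, with relative error $O(m_0)$ as $N\to\infty$.

Suppose now that $m$ is bounded in $N$ over the complete sweep, as the exponential avalanche sizes and $1/N$ spacings observed in Ref. [5] indicate. The elementary gaps are among the gaps between changes of magnetization recorded there, and the mean number of those is at most $mN$. Their full normalized distribution therefore satisfies $P(t)\ge c\,Q(t)/N$ for $t\le J_0/N$, with $c>0$. This excludes $\theta>1$, and it excludes a pseudo-gap on the scale of the mean spacing.

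The derivation of Eq. (8) uses the geometry only through the triangle inequality and the bound $H-W\le g_i\le H$. It applies to any arrangement of spins, with $W$ and $m$ maximized over sites and $\Delta H_{\rm off}$ the weakest coupling. Counting distant pairs, with $s=\xi^{-1/(1+\alpha)}$, gives the following exponents for elementary gaps.

| Geometry | $\lim Q/N^2$ | $\theta$ |
|---|---|---|
| Ring, distance along the ring | $1-s$ | $1$ |
| Ring, chord distance | $(2/\pi)\arccos s$ | $1/2$ |
| Open chain | $(1-s)^2$ | $2$ |
| Cubic $d$-torus, nearest image, $1+\alpha>d$ | $\propto(1-s)^d$ as $s\to1$ | $d$ |

The first three rows describe the same bulk model. The edge exponent is thus a property of the shape of the sample.

## IV. Gaps between ground state avalanches

We now let the ring relax completely, so that it minimizes $\mathcal E$ at each $H$. An avalanche is a change of the minimizer, and it may flip many spins in both directions. We count every gap of the complete sweep.

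### A. Absence of gaps below the offset

We use a rearrangement of the kind that underlies generalized Wigner lattices [11], expressed through overlap potentials [12]. Convexity of the energy in the particle number is known for classical electrons on a line [13]. We need a quantitative version on the ring.

Since $K$ is decreasing and convex,

$$
K(r)=K(D)+\sum_{\ell=2}^Da_\ell\,(\ell-r)_+\qquad(1\le r\le D),
$$

with nonnegative coefficients $a_D=K(D-1)-K(D)$ and $a_\ell=K(\ell-1)-2K(\ell)+K(\ell+1)$ for $\ell<D$. The factor $(\ell-r)_+$ counts the arcs of $\ell$ sites that contain two given sites at distance $r$. Thus

$$
K_{ij}=\sum_{I\ni i,j}a_I,\tag{11}
$$

where $I$ runs over these arcs, with weight $a_{|I|}$, and over the whole ring, with weight $K(D)$.

Take two sets $A,B$ of occupied sites. Put $\sigma=\mathbf 1_B-\mathbf 1_A$ and $\sigma(I)=\sum_{i\in I}\sigma(i)$. Any other choice of signs $\sigma'$ on the support of $\sigma$ defines sets $A',B'$ with the same union and intersection as $A,B$. The interaction energy of $A$ is $\sum_Ia_I\binom{|A\cap I|}{2}$, and $\sigma(I)$ and $\sigma'(I)$ have equal parity. Therefore

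$$
\mathcal E(A')+\mathcal E(B')-\mathcal E(A)-\mathcal E(B)
=\sum_Ia_I\Big(\big\lfloor\tfrac14\sigma'(I)^2\big\rfloor-\big\lfloor\tfrac14\sigma(I)^2\big\rfloor\Big).\tag{12}
$$

Let $E_k$ be the minimum energy with $k$ particles at $H=0$. Choose for $A,B$ the minimizers with $k-1$ and $k+1$ particles. The support of $\sigma$ has even size, so we can let $\sigma'$ alternate around the ring. Then $|\sigma'(I)|\le1$ for all $I$, and $A'$ and $B'$ each have $k$ particles. Keeping only the whole-ring term in Eq. (12) gives

$$
E_{k+1}-2E_k+E_{k-1}\ge K(D)=\Delta H_{\rm off}.\tag{13}
$$

Every sample therefore has exactly $N$ avalanches, at the fields $E_k-E_{k-1}$. Each adds one net particle, and no gap is smaller than the offset. The argument also applies when some spins are frozen.

### B. Response to a single spin

Let $A^0,A^1$ be the minimizers at field $H$ with $n_x$ frozen to $0$ and $1$. They do not depend on $u_x$. We call $\sigma_x=\mathbf 1_{A^1}-\mathbf 1_{A^0}$ the *droplet* of $x$, and $q_x=|A^1|-|A^0|$ its charge. Define $v_x(H)$ by

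$$
\mathcal E(A^1)-\mathcal E(A^0)=u_x-v_x(H).
$$

Then $v_x$ is independent of $u_x$, and $n_x=1$ when $u_x<v_x$. Adding $x$ to $A^0$, or removing it from $A^1$, shows that $H-W\le v_x\le H$.

The function $v_x$ is continuous and piecewise linear, with slope $q_x$. At $u_x=v_x$ both $A^0$ and $A^1$ are ground states, so Eq. (13) gives $|q_x|\le1$. Counting crossings of the level $u_x$ by $v_x$, we find

$$
\big\langle\text{number of flips of }x\text{ in }[H,H+s]\big\rangle=\int_H^{H+s}\big\langle\phi(v_x)\,|q_x|\big\rangle\le\frac s{2R}.\tag{14}
$$

This too holds with other spins frozen.

In Appendix B we prove that droplets are localized at every $R$ and $\alpha$:

$$
\text{Prob}\big(\sigma_x\text{ extends beyond distance }L\text{ from }x\big)\le\epsilon(L),\qquad\lim_{L\to\infty}\epsilon(L)=0.\tag{15}
$$

The bound is uniform in $N$ and in bounded ranges of $H$, and it allows one further spin to be frozen.

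In Appendix C we prove that the particle density in any macroscopic arc converges in probability to a deterministic Lipschitz function $\bar n(H)$. Its derivative $\rho=d\bar n/dH$ equals $\tfrac12\,dM/dH$, where $M$ is the magnetization per site.

### C. Gap distribution

We now show that for all $R,\alpha>0$, and any sequence $t=t_N$ with $Nt\to0$, the normalized gap density satisfies

$$
\boxed{\ \frac{P(t)}N=\mathcal C\,F\!\left(\frac t{\Delta H_{\rm off}}\right)+o(1),\qquad
\mathcal C=\int_{-\infty}^{\infty}\rho^2\,dH=\frac14\int_{-\infty}^\infty\Big(\frac{dM}{dH}\Big)^2dH.\ }\tag{16}
$$

*Counting consecutive avalanches.* Let $\delta,\delta'$ be the changes of the occupation vector in two consecutive avalanches. Each sums to one. They differ, because a spin cannot flip up twice in a row. They are therefore linearly independent, and some minor $\mu_{xy}=\delta_x\delta'_y-\delta_y\delta'_x$ is a nonzero integer.

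We distribute the gap over unordered pairs of sites with weights $w_{xy}$. If $\delta,\delta'$ have disjoint supports, put $w_{xy}=\delta_x\delta'_y+\delta_y\delta'_x$. Otherwise give weight one to a single pair with $\mu_{xy}\ne0$, chosen by a fixed rule. In both cases the weights sum to one, satisfy $|w_{xy}|\le1$, and vanish when $\mu_{xy}=0$.

Locally in the thresholds, the two avalanche fields are $\delta\cdot u$ and $\delta'\cdot u$ plus constants. Changing variables from $(u_x,u_y)$ to these fields gives

$$
(N-1)P(t)=\sum_{x<y}\int dH\,\Big\langle\sum_{(u_x,u_y)}\frac{w_{xy}}{|\mu_{xy}|}\,\phi(u_x)\phi(u_y)\Big\rangle.\tag{17}
$$

The average is over the other thresholds. The inner sum runs over the values $(u_x,u_y)$ for which $H$ and $H+t$ are consecutive avalanche fields and $w_{xy}\ne0$.

Given the occupations of $x,y$ in the three states involved, the two ties are independent linear equations for $u_x,u_y$. The inner sum thus has at most $4^3$ terms. Both spins flip, so both thresholds lie in $[H-W,H+t]$. The integrand is therefore dominated by a fixed integrable function of $H$.

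At an arbitrarily small cost in $P/N$, we may consequently restrict $H$ to a bounded range, keep only pairs with $d_{xy}\ge\eta N$ for a small fixed $\eta$, and discard events of small probability.

*Reduction to two droplets.* Let $A^{ab}$ be the minimizer with $(n_x,n_y)$ frozen to $(a,b)$. For any $u_x,u_y$, the ground state is one of these four. By Eq. (14), the probability that any of them changes in $[H,H+t]$ is at most $2Nt/R\to0$.

By Eq. (15), except with probability $4\epsilon(L)$, changing $a$ affects only sites within distance $L$ of $x$, and changing $b$ affects only sites within distance $L$ of $y$. Comparing the two routes from $A^{00}$ to $A^{11}$ shows that the droplet of $x$ does not depend on $b$, nor that of $y$ on $a$. At field $H+s$ the four energies are then, up to a common term,

$$
a\,(u_x-v_x^0-q_xs)+b\,(u_y-v_y^0-q_ys)+ab\,V.\tag{18}
$$

Here $v_x^0$ is $v_x(H)$ with $y$ frozen empty, $v_y^0$ is defined likewise, and

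$$
V=\sum_{i,j}\sigma_x(i)K_{ij}\sigma_y(j)=K_{xy}\,[\,q_xq_y+O(1/N)\,]
$$

at fixed $L$ and $\eta$.

If $q_xq_y=0$, the four states have at most two different particle numbers, and two avalanches are impossible. Otherwise replace $a$ by $1-a$ if $q_x=-1$, and do the same for $b$. Up to a common term, Eq. (18) becomes

$$
a\,(e_x-s)+b\,(e_y-s)+ab\,|V|,\qquad e_x=q_x(u_x-v_x^0)+O(V),
$$

and similarly for $e_y$. The avalanches occur at $s=\min(e_x,e_y)$ and $s=\max(e_x,e_y)+|V|$. Setting these equal to $0$ and $t$ gives two solutions if $t>|V|$, and none if $t<|V|$. Each solution has $|\mu_{xy}|=1$, $w_{xy}=q_xq_y$, and thresholds within $O(t)$ of $(v_x^0,v_y^0)$.

Equation (18) also shows that unfreezing $y$ changes $v_x$ by at most $|V|$. It changes $q_x$ only if $|u_y-v^0_y|\le|V|$, an event of vanishing probability. Finally, only $O(N)$ pairs have $K_{xy}/t=1+O(1/N)$. Letting $L\to\infty$ after $N\to\infty$, we obtain

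$$
\frac{P(t)}N=\frac1{N^2}\sum_{(x,y):\,K_{xy}<t}\int dH\,\langle\psi_x\psi_y\rangle+o(1),\qquad
\psi_x=q_x\,\phi(v_x)=\frac{d}{dH}\Phi(v_x).\tag{19}
$$

*Factorization.* The charge $q_x$ can differ at $H$ and $H+s$ only if one of the two droplets extends beyond $L$, or a spin within distance $L$ of $x$ flips in $A^0$ or $A^1$. By Eqs. (14) and (15), this has probability at most $2\epsilon(L)+2Ls/R$. The functions $v_x$ and $\phi$ are Lipschitz. Hence $\langle|\psi_x(H+s)-\psi_x(H)|\rangle\to0$ as $s\to0$, uniformly in $N$.

In Eq. (19) we may therefore replace $\psi_x$ by its average over a window of fixed width $\tau$,

$$
\tau^{-1}\big[\Phi(v_x(H+\tau))-\Phi(v_x(H))\big],
$$

with an error that vanishes as $\tau\to0$.

At both ends of the window, $v_x-v_x^0$ and $v_y-v_y^0$ tend to zero in probability. Neither $v_x^0$ nor $v_y^0$ depends on $u_x$ or $u_y$. Averaging over these two thresholds shows that the mean product of the two window averages is

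$$
\tau^{-2}\big\langle[n_x(H+\tau)-n_x(H)]\,[n_y(H+\tau)-n_y(H)]\big\rangle+o(1).
$$

To sum over pairs, divide the ring into many macroscopic arcs. The condition $K_{xy}<t$ is constant on all but a small fraction of the pairs of arcs. By Appendix C and Eq. (4), the sum divided by $N^2$ is

$$
F(t/\Delta H_{\rm off})\left[\frac{\bar n(H+\tau)-\bar n(H)}{\tau}\right]^2+o(1).
$$

Integrating over $H$ and letting $\tau\to0$, by dominated convergence, proves Eq. (16).

*The amplitude.* Since $\Phi(H-W)\le\bar n\le\Phi(H)$, we have $\int\rho=1$, and hence $\mathcal C>0$. Thus $\theta=1$ for all $R$ and $\alpha$. Moreover $d\langle n_x\rangle/dH=\langle\psi_x\rangle$ gives $0\le\rho\le\phi_+$, where $\phi_+(H)=\max_{[H-W,H]}\phi$. Using $\int\phi_+=1+W/2R$ and $\int\phi_+^2=(1+W/R)/4R$, we get

$$
|4R\,\mathcal C-1|\le W/R.
$$

At strong disorder this agrees with the amplitude $C_*=1/4R$ of Section III.

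## V. Discussion

These results account for the main numerical observations of Ref. [5]. A gap just above the offset needs two nearly antipodal spins, and the number of such pairs grows linearly with $\Delta H-\Delta H_{\rm off}$. This is why $\theta$ depends on neither $R$ nor $\alpha$. The mixed-sign noise suggested in Ref. [5] as a possible mechanism is not needed.

Since $F$ is strictly concave above the offset, a power-law fit to it over a finite range gives an exponent below one, consistent with $0.95(5)$. The slope of $F$ at the edge is $1/(1+\alpha)$. This suggests that the fitted prefactor $\alpha^{-0.50(2)}$ of Ref. [5] is an effective power law.

Equation (16) also shows that the edge contains only a fraction of order $N\Delta H_{\rm off}\propto N^{-\alpha}$ of the gaps. For $\Delta H_{\rm off}\ll\Delta H\ll1/N$ the distribution is flat, at the height given by the Poisson formula that Ref. [5] derived for short-range ferromagnets. The edge is therefore not a pseudo-gap in the sense of marginal stability, which would force the mean avalanche size to diverge [4].

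For ground state evolution the result is unconditional and covers all gaps. For single-spin-flip dynamics, three points remain unproved:

1. We have not shown that $m$ stays bounded over the complete sweep. This is the reason for the stopping rule in Section III C.
2. Our upper bounds do not cover gaps closed by a spin that has flipped before, or opened by an avalanche other than a compact one that raises the magnetization. Such gaps could add a background at the edge.
3. At intermediate disorder, beyond the early part of the sweep, we determine the scaling function only up to constant factors.

A direct test of the geometric mechanism would be to repeat the simulations on an open chain, where Eq. (8) gives $\theta=2$.

## Appendix A: Quiet values of the field

We prove Eq. (7). In the cavity run, let $U_x(H,s)$ be the sum of $K_{xj}$ over all upward flips at fields in $[H-s,H]$, where $j$ is the flipped site and repeated flips are counted repeatedly. Call $H$ *quiet for $x$* if

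$$
U_x(H,s)\le\kappa s\quad\text{for all }s\ge0,\qquad\kappa=2^{-3-\alpha}.
$$

This has two consequences.

(i) *The value $g_x(H)$ exceeds all earlier values of $g_x$,* including those reached during avalanches. Indeed, since any moment at field $H-s$, it has risen by at least $(1-\kappa)s$.

(ii) *Every up spin $k$ has local field greater than $2K_{xk}$.* Take $s=3K_{xk}$. An upward flip within distance $2d_{xk}$ of $x$ would contribute at least $2^{-1-\alpha}K_{xk}>\kappa s$ to $U_x$. So no such flip occurs in $[H-s,H]$. In particular, $k$ was already up, with nonnegative local field, just before $H-s$.

Every upward flip $j$ in this interval has $d_{jx}>2d_{xk}$. Hence $d_{jk}>d_{jx}/2$ and $K_{jk}\le2^{1+\alpha}K_{jx}$. Together these flips lower the local field of $k$ by at most $2^{1+\alpha}\kappa s=s/4$. That field is therefore at least $3s/4>2K_{xk}$.

Call $H$ *good* if it is quiet for both $x$ and $y$ and the cavity run has no avalanche in $[H,H+t]$. We claim that $\chi=1$ when $H$ is good and $t>K_{xy}$.

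With the thresholds (5), property (i) shows that neither spin flips before $H$. Spin $x$ flips at $H$. The other down spins remain stable up to $H+t$, since they do so in the cavity run and are now further stabilized. By (ii), every up spin $k$ has local field greater than $K_{xk}+K_{yk}$, so it survives the flips of both $x$ and $y$. Spin $y$ flips at $H+t$, leaving $x$ with local field $t-K_{xy}>0$. The gap is elementary, as claimed.

It remains to measure the fields that are not good. The quantity $\sup_s[U_x(H,s)-\kappa s]$ is the content of a reservoir that receives $K_{xj}$ at each upward flip and drains at rate $\kappa$. Below any field $T$, the set on which it is nonempty has length at most $1/\kappa$ times the total input below $T$. This is Riesz's rising sun inequality [14]. In addition, each avalanche spoils an interval of length $t$.

Now draw $u_x,u_y$ independently from $\phi$, and take $T=\min(u_x,u_y,H_*)$. Since $g_x,g_y\le H$, the cavity run and the true run agree below $T$. The mean input to each reservoir is thus at most $mW$, and the mean number of avalanches is at most $mN$. The set of fields $H$ that are not good and satisfy $H+t<T$ therefore has mean length at most $2mW/\kappa+mNt=\Lambda$.

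The cavity run is independent of $u_x,u_y$, so this mean length equals

$$
\int_{-\infty}^{H_*}\bar\Phi(H')^2\,\text{Prob}(H'-t\text{ is not good})\,dH'.
$$

This proves Eq. (7).

## Appendix B: Localization of droplets

We prove Eq. (15). Let $Z$ be the support of $\sigma_x$. A site $j\ne x$ with $u_j>H$ is not in $Z$, because it is either frozen or empty in both $A^0$ and $A^1$.

Fix an integer $b$. Moving away from $x$ in each direction, reveal thresholds until $b$ consecutive sites with $u_j>H$ have been found. The probability that both searches end within distance $L$ tends to one as $L\to\infty$, uniformly for bounded $H$. We may assume $N>2L+1$, since Eq. (15) is otherwise trivial. Given the outcome of the searches, the unrevealed thresholds are still independent with density $\phi$.

Suppose that the part $Y$ of $Z$ beyond the two blocks is nonempty. Let $j\in Y$ be a site closest to the revealed region, $k\ge1$ steps from it. Then $b+k\le D$. The sets $Y$ and $Z\setminus Y$ are separated by two stretches of the ring, each of length at least $b+k$.

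Choose $\sigma'$ to alternate along $Z\setminus Y$, with $\sigma'(x)=1$. Let it also alternate along $Y$, with $\sigma'(j)=-\sigma_x(j)$.

An arc that spans $c\in\{0,1,2\}$ of the two stretches meets at most $c+1$ alternating strings. It therefore has $\lfloor\sigma'(I)^2/4\rfloor\le c$. The arcs spanning a given stretch have total weight at most $K(b+k)-K(D)$. The whole ring consists of two strings and contributes at most $K(D)$. Equation (12) gives

$$
\mathcal E(A')+\mathcal E(B')-\mathcal E(A^0)-\mathcal E(A^1)\le2K(b+k).
$$

Since $x\in B'$, we have $\mathcal E(B')\ge\mathcal E(A^1)$. So $A'$ has $n_x=0$, differs from $A^0$ at $j$, and lies at most $2K(b+k)$ above it in energy. It follows that

$$
|u_j-v_j|\le2K(b+k),
$$

where $v_j$ is computed with $x$ frozen empty. As $v_j$ is independent of $u_j$, this has conditional probability at most $2K(b+k)/R$.

There are at most two candidates $j$ for each $k$. The conditional probability that $Y$ is nonempty is thus at most

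$$
\frac4R\sum_{r>b}K(r)=O(b^{-\alpha}).
$$

Choosing first $b$ and then $L$ large proves Eq. (15). A further frozen spin lies outside $Z$ and does not affect the argument.

## Appendix C: Self-averaging of the density

Apply the field $H+s$ on an arc containing a fraction $\eta$ of the ring, and the field $H$ elsewhere. Cut the ring into blocks of $b$ sites and delete all couplings between different blocks. The energy per site of any configuration changes by at most

$$
\sum_{r\ge1}K(r)\min(1,r/b)+o(1),
$$

and this sum tends to zero as $b\to\infty$. The decoupled blocks are independent. By the law of large numbers, the minimum energy per site converges in mean to

$$
(1-\eta)\,e(H)+\eta\,e(H+s),
$$

where $e$ is a deterministic concave function.

In a uniform field, the mean minimum energy per site has derivative $-\langle n_x\rangle$. By Eq. (14), this derivative is Lipschitz with constant $1/2R$. Hence $e$ is differentiable, and $\bar n=-e'$ is nondecreasing and Lipschitz with the same constant.

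In each sample the minimum energy is concave in $s$, and its slope at $s=0$ is minus the number of particles in the arc. This slope lies between the difference quotients on the two sides of $s=0$. Taking $N\to\infty$ and then $s\to0$ shows that the density in the arc converges in probability to $\bar n(H)$.
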